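# Learning to Persuade at Every Prior: Instance-Optimal Regret Without Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform that recommends actions to a stream of users must keep its recommendations worth following while it is still learning the distribution of the state. Zu, Iyer and Xu obtained regret $O(\sqrt{T\log T})$ for this problem when there are finitely many states, no state is rare, and every action is optimal on an open set of beliefs. We determine the optimal regret without these conditions, at every prior on an arbitrary state space.

The answer is the cumulative cost of being persuasive on a shrinking divergence ball around the prior. No persuasive algorithm can avoid this cost, even one designed for that prior. A single efficient algorithm attains it at all priors simultaneously. The two bounds match up to an additive polylogarithmic term and a factor polynomial in the number of actions, and some polynomial factor is necessary. For bounded utilities, we deduce a necessary and sufficient condition for sublinear regret and show that no rate lies strictly between $\sqrt{T\log T}$ and $T$.

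**Keywords:** persuasion, no-regret learning, instance optimality, robustness

## 1. Introduction

A platform that steers its users through recommendations gains by pooling favorable and unfavorable states. How much pooling the users tolerate depends on the distribution of the state, which the platform usually learns only as it operates. Zu, Iyer and Xu (2021) formalized this problem and asked what knowledge of the distribution is worth to the sender.

For a finite state space $\Omega$, they bounded the regret by $O\big(\sqrt{|\Omega|T\log T}/(p_0^2D)\big)$. Here every state must have probability at least $p_0$, and every action must be optimal on a ball of beliefs of radius $D$. They also constructed an instance with regret $\Omega(\sqrt T)$. This paper answers their question for every instance and every distribution.

### 1.1. Motivating Applications

**Example 1 (Content described by features).** A media platform describes each item by many attributes. Since $p_0\le 1/|\Omega|$, the bound above has a prefactor of order at least $|\Omega|^{5/2}$, which is exponential in the number of attributes. Continuous attributes are not covered at all. The platform would like to know whether richer descriptions really make persuasion harder to learn.

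**Example 2 (Rare outcomes with high stakes).** An employer may follow a hiring platform's advice because it occasionally produces an exceptional candidate. The case for obedience then rests on rare states with large payoffs. The cost of ignorance should depend on how quickly evidence about those states accumulates.

### 1.2. Modeling contributions

We keep the persuasiveness criterion of Zu et al.: with probability at least $1-\beta$, the mechanism used in every period satisfies the obedience constraints exactly. We let the state space be arbitrary and ask only that the receiver's utility be integrable.

We also use a stronger notion of optimality. Let $\mathsf{Reg}^*(\mu)$ be the smallest regret at the prior $\mu$ among all algorithms that meet the criterion. The best algorithm for $\mu$ may have $\mu$ built into it. It represents a sender who has guessed the prior correctly, but must remain persuasive in case the guess is wrong. We seek one algorithm that competes with all such senders.

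### 1.3. Algorithmic contribution and regret characterization

Let $A$ be the action set, $m=|A|(|A|-1)$ the number of obedience constraints, and $\ell=\log(1/\beta)$. In Section 4 we define $\mathsf{Gap}(\mu,r)$, the sender's loss from being persuasive on a divergence ball of radius $r$ around $\mu$. Put $G(\mu)=\sum_{t=1}^T\mathsf{Gap}(\mu,1/t)$. Our main result (Theorems 1–3) is that the *Caps and Prices* algorithm, $\mathsf{Cap}$, meets the persuasiveness criterion and satisfies

$$\boxed{\ \frac{G(\mu)}{32m}\ \le\ \mathsf{Reg}^*(\mu)\ \le\ \mathsf{Reg}(\mathsf{Cap},\mu)\ \le\ Cm\big(G(\mu)+\ell\log T\big)\ }$$

for every instance and every prior, with $C$ a universal constant. The algorithm solves convex quadratic programs whose size does not depend on the state space.

We obtain four further results.

1. **Learnability.** For bounded utilities and polynomially small $\beta$, the optimal regret is either $\Theta(T)$ or $O(\sqrt{T\log T})$, and a simple condition decides which (Corollary 1). With heavy tails, every exponent between $1/2$ and $1$ occurs (Appendix A.2).
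2. **Finite instances.** The optimal regret is $\Theta(T)$, $\Theta(\sqrt{T\log T})$ or $O(\log^2T)$, as determined by one parametric linear program (Corollary 2).
3. **Dependence on the actions.** Every algorithm can be worse than $\mathsf{Reg}^*$ by a factor of order $\sqrt{|A|}/\ell$ (Theorem 4).
4. **Other linear programs.** The characterization holds for general expectation constraints with a safe fallback (Theorem 5). This addresses the closing question of Zu et al.

Three ideas drive the proof. First, robustness on the divergence ball yields a certificate with one scalar per constraint. Second, the best mechanism certified on a sample extends to unseen states through only $2m$ parameters. Third, two robust mechanisms that are both nearly optimal must give the sender nearly the same payoff in most states. The cost of learning the objective is therefore absorbed by the cost of robustness.

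### 1.4. Literature Survey

**Persuasion with an unknown prior.** The model, and the idea of analyzing regret through a static cost of robustness, are due to Zu et al. (2021), who build on Kamenica and Gentzkow (2011). Wu et al. (2022) treat Markovian environments and infinite outcome spaces, under a generalized linear model and a regularity condition. Dughmi and Xu (2016) solve a linear program on sampled states and avoid dependence on $|\Omega|$, but their guarantee relaxes obedience. Bernasconi et al. (2022) and Bacchiocchi et al. (2024) bound cumulative violations in sequential settings. Li and Lin (2025, 2026) obtain polylogarithmic regret in a different model, where the receiver's actions reveal his belief. To our knowledge, no earlier work gives matching bounds at each prior.

**Distributional robustness.** Lam (2019) and Van Parys et al. (2021) establish asymptotic optimality properties of divergence-based robust optimization. Donoho and Liu (1991) describe estimation rates through a Hellinger modulus of continuity. Our characterization is in this spirit. It holds at finite horizons, and the decision is a function on an arbitrary space.

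**Testing and betting.** Pensia et al. (2024) showed that the divergence we use governs the sample complexity of testing with asymmetric errors. Certifying a mean by betting is a standard device (Honda and Takemura 2010, Waudby-Smith and Ramdas 2024). Larsson et al. (2024) develop the duality between power utility and Rényi divergence. Proposition 2 is a quantitative form of that duality, which we prove directly.

**Learning prices from samples.** Extending a sample solution through its dual prices goes back to Devanur and Hayes (2009), Vee et al. (2010) and Agrawal et al. (2014). We also use staged counting of sign patterns (Bartlett et al. 1998), a large ghost sample (Devroye 1982), and a variance condition of the kind studied by Bartlett and Mendelson (2006).

## 2. Model

An instance consists of a measurable space $\Omega$, a finite set $A$ with $|A|\ge2$, and measurable utilities $u:\Omega\times A\to\mathbb R$ for the receiver and $v:\Omega\times A\to[0,1]$ for the sender. Let $\mathcal P$ be the set of distributions under which each $u(\cdot,a)$ is integrable. We write $e_\omega$ for the point mass at $\omega$.

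States $\omega_1,\dots,\omega_T$ are drawn independently from an unknown $\mu\in\mathcal P$. A *mechanism* is a measurable map $\sigma:\Omega\to\Delta(A)$. In period $t$, an *algorithm* chooses a mechanism $\sigma_t$ using $\omega_1,\dots,\omega_{t-1}$ and private randomness. It then recommends an action drawn from $\sigma_t(\omega_t)$.

### 2.1. Benchmark: Known Distribution

For $x\in\Delta(A)$ and each of the $m$ ordered pairs $j=(a,b)$ of distinct actions, let

$$g_j(\omega,x)=x_a\big(u(\omega,a)-u(\omega,b)\big),\qquad v(\omega,x)=\sum_a x_a\,v(\omega,a).$$

Write $g_j^\sigma(\omega)=g_j(\omega,\sigma(\omega))$ and $v^\sigma(\omega)=v(\omega,\sigma(\omega))$, and define

$$\mathsf{Pers}(\mu)=\{\sigma:\mathbf E_\mu g_j^\sigma\ge0\text{ for all }j\},\qquad V(\mu,\sigma)=\mathbf E_\mu v^\sigma,\qquad \mathsf{OPT}(\mu)=\sup_{\sigma\in\mathsf{Pers}(\mu)}V(\mu,\sigma).$$

When $\mu$ is fixed, we write $\mathsf{loss}(\sigma)=\mathsf{OPT}(\mu)-V(\mu,\sigma)$. The mechanism $\mathsf{Full}$ recommends a best action for the receiver in each state, so $g_j^{\mathsf{Full}}\ge0$ everywhere.

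### 2.2. Persuasiveness Criterion

**Definition 1.** An algorithm is *$\beta$-robustly persuasive* if, for every $\nu\in\mathcal P$,
$$\mathbf P_\nu\big(\sigma_t\in\mathsf{Pers}(\nu)\text{ for all }t\le T\big)\ge1-\beta.$$

This is the criterion of Zu et al. for a sender with no initial knowledge of the prior: take their confidence sets to be $\{\nu:\sigma_t\in\mathsf{Pers}(\nu)\}$. As in their model, receivers follow the recommendations of such an algorithm. Throughout, we assume

$$T\ge2,\qquad 0<\beta\le\min\{T^{-1/2},(30m)^{-2}\},\tag{1}$$

and set $\ell=\log(1/\beta)$ and $\gamma=1/\ell$. Thus $\gamma\le1/8$, $T\le e^{2\ell}$ and $m\le e^{\ell/2}$.

### 2.3. Sender's Learning Problem

The regret of an algorithm $\mathfrak a$, and the optimal regret at $\mu$, are

$$\mathsf{Reg}(\mathfrak a,\mu)=\mathbf E_\mu\sum_{t=1}^T\mathsf{loss}(\sigma_t)^+,\qquad \mathsf{Reg}^*(\mu)=\inf_{\mathfrak a}\mathsf{Reg}(\mathfrak a,\mu).$$

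The infimum is over $\beta$-robustly persuasive algorithms. The positive part denies the sender credit for exceeding $\mathsf{OPT}(\mu)$ with an unpersuasive mechanism. Dropping it changes the regret by at most $\beta T$.

## 3. The Caps and Prices ($\mathsf{Cap}$) Algorithm

On a general state space the sender cannot estimate $\mu$ in total variation. She can still gather evidence for each constraint. Suppose a fixed mechanism has $z=g_j^\sigma/\kappa\ge-1/2$ for some *cap* $\kappa>0$. If constraint $j$ fails, then $\prod_i(1+z(\omega_i))$ has mean at most one, so a large product is evidence of obedience. We measure this evidence by a rescaled logarithm that saturates:

$$\psi(z)=(1-\gamma)\Big(1-(1+z)^{-\gamma/(1-\gamma)}\Big),\qquad z\ge-\tfrac12 .$$

This function is concave and increasing. Using $1-e^{-y}\le y$, we have

$$|\psi(z)|\le1,\qquad \psi(z)\le\gamma\min\{\log(1+z),\ell\}.\tag{2}$$

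To keep the constraints linear, we approximate $\psi$ from above. Let $\psi_n$ be the minimum of the constant $1-\gamma$ and the tangents to $\psi$ at the points where $\psi=1-\gamma-k/n$, for $k=1,2,\dots$. There are at most $2n+1$ such lines, and $\psi\le\psi_n\le\psi+1/n$ on $[-1/2,\infty)$.

Let $\Psi_n(y,\kappa)=\kappa\psi_n(y/\kappa)$, extended continuously to $\kappa=0$. It is a minimum of linear functions of $(y,\kappa)$, and $\Psi_n(y,0)=0$ for $y\ge0$.

Set $K=36C_0m$ and $L=C_0m\ell$, where $C_0\ge6$ is a universal integer fixed in Appendix B. Given $n$ past states, the *sample program* has variables $x_1,\dots,x_n\in\Delta(A)$ and $\kappa\in\mathbb R_+^m$:

$$\begin{aligned}\text{maximize}\quad&\sum_{i\le n}\Big(v(\omega_i,x_i)-\tfrac1n\|x_i\|_2^2\Big)\\ \text{subject to}\quad&g_j(\omega_i,x_i)\ge-\kappa_j/2&&\text{for all }i,j,\\ &\sum_{i\le n}\Psi_n\big(g_j(\omega_i,x_i),\kappa_j\big)\ge K\kappa_j&&\text{for all }j.\end{aligned}\tag{3}$$

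Choosing $\kappa_j=0$ enforces constraint $j$ state by state, which needs no evidence.

For caps and prices $\theta=(\kappa,\lambda)\in\mathbb R_+^{2m}$, define the mechanism

$$\sigma^\theta(\omega)=\operatorname*{arg\,max}_{\substack{x\in\Delta(A)\\ g_j(\omega,x)\ge-\kappa_j/2\ \forall j}}\Big\{v(\omega,x)-\tfrac1n\|x\|_2^2+\sum_j\lambda_j\Psi_n\big(g_j(\omega,x),\kappa_j\big)\Big\}.\tag{4}$$

The feasible set contains $\mathsf{Full}(\omega)$ and the objective is strictly concave, so the maximizer exists and is unique.

> **Algorithm 1 ($\mathsf{Cap}$).** Use $\mathsf{Full}$ in period 1. In each period $n+1\ge2$:
>
> 1. Solve (3). Let $(\hat x,\hat\kappa)$ be optimal, and let $\hat\lambda$ be Lagrange multipliers for the last $m$ constraints. Break ties by any measurable rule.
> 2. Use the mechanism $\sigma_{n+1}=\sigma^{\hat\theta}$, where $\hat\theta=(\hat\kappa,\hat\lambda)$.

The resulting mechanisms also persuade receivers whose beliefs are slightly wrong.

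**Definition 2.** A mechanism $\sigma$ is *$n$-stable* at $\mu$ if $\mathbf E_\mu[w\,g_j^\sigma]\ge0$ for every $j$ and every measurable $w:\Omega\to[\frac12,\frac32]$ with $\mathbf E_\mu(w-1)^2\le16L/n$.

**Theorem 1.** *For every $\mu\in\mathcal P$ and $1\le n<T$, the mechanism $\sigma_{n+1}$ is $n$-stable at $\mu$ except with probability at most $m\beta^9$. In particular, $\mathsf{Cap}$ is $\beta$-robustly persuasive.*

The proof is in Appendix B. The next result shows that the algorithm is well defined and efficient.

**Proposition 1.** *Problems (3) and (4) can be written as convex quadratic programs with linear constraints, of size polynomial in $n$ and $|A|$. An optimal solution and multipliers for (3) exist, and $\sigma^{\hat\theta}(\omega_i)=\hat x_i$ for all $i\le n$.*

*Proof.* Replace each $\Psi_n$ term by a variable bounded above by its linear pieces. This gives the first claim.

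Program (3) is feasible, using $\mathsf{Full}$ and $\kappa=0$. The projection of its feasible set onto $x$ is a bounded polyhedron, so an optimum exists. Multipliers exist because all constraints are linear.

The pair $(\hat x,\hat\kappa)$ maximizes the Lagrangian obtained by dualizing the last $m$ constraints. With $\kappa$ fixed at $\hat\kappa$, this maximization separates into $n$ copies of (4), each with a unique solution. ∎

## 4. Digression: The Cost of Robustness on a Divergence Ball

We now identify the priors against which a sender with $t$ observations must protect herself. Let $d\nu/d\mu$ denote the density of the part of $\nu$ that is absolutely continuous with respect to $\mu$. Define

$$H_\gamma(\mu,\nu)=1-\mathbf E_\mu\big[(d\nu/d\mu)^\gamma\big]\in[0,1],\qquad \mathcal B(\mu,r)=\{\nu\in\mathcal P:H_\gamma(\mu,\nu)\le r\}.$$

The ball is convex. Informally, $\mathcal B(\mu,1/t)$ contains the priors that $t$ observations from $\mu$ cannot reject at level $\beta$. Let

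$$\mathsf{Gap}(\mu,r)=\inf\big\{\mathsf{loss}(\sigma):\sigma\in\mathsf{Pers}(\nu)\text{ for all }\nu\in\mathcal B(\mu,r)\big\},\qquad G(\mu)=\sum_{t=1}^T\mathsf{Gap}(\mu,1/t).$$

The function $\mathsf{Gap}(\mu,\cdot)$ takes values in $[0,1]$, is nondecreasing, and is constant for $r\ge1$. Proofs for this section are in Appendix C.

**Lemma 1.** *Let $h(w)=1-\gamma+\gamma w-w^\gamma$.*

*(a) $h(w)\ge(1-w^\gamma)^2/2$ for $w\ge0$, and $h(w)\le\gamma(w-1)^2$ for $w\ge1/2$.*

*(b) Let $w>0$ be a bounded measurable function, let $p\ge0$, and let $\nu$ be the distribution proportional to $w\mu+pe_\omega$. Then $H_\gamma(\mu,\nu)\le(\mathbf E_\mu h(w)+\gamma p)/(1-\gamma)$.*

*(c) $\int(\sqrt{d\mu}-\sqrt{d\nu})^2\le\ell H_\gamma(\mu,\nu)$, and hence $\|\mu-\nu\|_1\le2\sqrt{\ell H_\gamma(\mu,\nu)}$.*

Our first proposition shows that every robust mechanism carries the kind of evidence that (3) asks for.

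**Proposition 2.** *Let $0<r\le1$, and let $\sigma$ be persuasive throughout $\mathcal B(\mu,r)$. For each $j$, either $g_j^\sigma\ge0$ everywhere, or $r<1$ and there is $\kappa_j>0$ such that $z=g_j^\sigma/\kappa_j$ satisfies*
$$z\ge-\tfrac12\text{ everywhere},\qquad \mathbf E_\mu\psi(z)\ge r/6,\qquad \mathbf E_\mu\psi(z)^2\le2\,\mathbf E_\mu\psi(z).$$

The second shows that $m$ priors already impose the cost of the whole ball.

**Proposition 3.** *For all $r,\varepsilon>0$ there are $\nu_1,\dots,\nu_m\in\mathcal B(\mu,r)$ such that every $\sigma\in\bigcap_j\mathsf{Pers}(\nu_j)$ has $\mathsf{loss}(\sigma)\ge\mathsf{Gap}(\mu,r)-\varepsilon$.*

The third bounds how much the payoffs of two stable mechanisms can differ. If they differed substantially, the sender could lean toward the better one in each state and earn more than $\mathsf{OPT}(\mu)$.

**Proposition 4.** *Let $\sigma,\sigma'$ be $n$-stable at $\mu$. Put $s^2=\mathbf E_\mu(v^\sigma-v^{\sigma'})^2$ and $\eta=\min\{1/2,\ 4\sqrt{L/n}/s\}$, with $\eta=1/2$ if $s=0$. Then*
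$$\eta s^2\le\mathsf{loss}(\sigma)+\mathsf{loss}(\sigma').$$

## 5. Regret Analysis

**Theorem 2.** *For every instance and every $\mu\in\mathcal P$,*
$$\mathsf{Reg}(\mathsf{Cap},\mu)\le144K\,G(\mu)+17L(1+\log T)+1.$$

By Proposition 2, a mechanism that is robust at radius of order $m/n$ is likely to be feasible for (3). The algorithm then does at least as well on the sample, up to the small quadratic penalty. Transferring this comparison to $\mu$ would ordinarily cost order $n^{-1/2}$ per period, which can far exceed $\mathsf{Gap}$. Proposition 4 reduces the cost to a constant multiple of $\mathsf{Gap}$, plus $O(L/n)$. The details are in Appendix D.1.

### 5.1. Lower bounds

**Theorem 3.** *For every instance and every $\mu\in\mathcal P$, we have $\mathsf{Reg}^*(\mu)\ge G(\mu)/(32m)$.*

The proof, in Appendix D.2, changes measure to each of the priors from Proposition 3. With probability at least $1/2$, the algorithm has to be persuasive for all of them at once.

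Together, Theorems 2 and 3 give
$$\mathsf{Reg}(\mathsf{Cap},\mu)\le C\big(|A|^4\,\mathsf{Reg}^*(\mu)+|A|^2\,\ell\log T\big).$$
The next result shows that the dependence on $|A|$ cannot be made polylogarithmic.

**Theorem 4.** *Let $B\ge2$ be an integer and $T\ge B^3$. There is a finite instance with $B^2+2$ actions, and a finite family of priors, with the following properties for every $\beta$ satisfying (1). Each prior in the family has $\mathsf{Reg}^*(\mu)\le C\ell T/B$, with $C$ universal. Yet every $\beta$-robustly persuasive algorithm has regret at least $T/4$ at some prior in the family.*

The construction is in Appendix A.1.

### 5.2. Regret regimes

In this subsection the instance and $\mu$ are fixed, $\beta=T^{-c}$ for a constant $c\ge1/2$, and $T\to\infty$. Proofs are in Appendix D.3.

Call $\sigma$ *verifiable* if, for each $j$, either $\mathbf E_\mu g_j^\sigma>0$ or $g_j^\sigma\ge0$ everywhere. Let $\mathsf{OPT}^\circ(\mu)$ be the supremum of $V(\mu,\sigma)$ over verifiable mechanisms.

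**Corollary 1.** *Let $u$ be bounded and $\Omega$ arbitrary. If $\mathsf{OPT}^\circ(\mu)<\mathsf{OPT}(\mu)$, then $\mathsf{Reg}^*(\mu)=\Theta(T)$. Otherwise $\mathsf{Reg}(\mathsf{Cap},\mu)=O(\sqrt{T\log T})$.*

Thus $\mathsf{OPT}^\circ=\mathsf{OPT}$ is the exact condition for sublinear regret. The regularity conditions of Zu et al. are one way to guarantee it.

For finite $\Omega$ and $0\le\varepsilon\le1$, let
$$\Gamma(\varepsilon)=\min\big\{\mathsf{loss}(\sigma):\mathbf E_\mu g_j^\sigma\ge\varepsilon\,\mathbf E_\mu|g_j^\sigma|\text{ for all }j\big\}.$$
This is a linear program, because $|g_j(\omega,x)|$ is linear in $x\in\Delta(A)$.

**Corollary 2.** *Let $\Omega$ be finite. Exactly one row of the following table applies, and its rate holds for both $\mathsf{Reg}^*(\mu)$ and $\mathsf{Reg}(\mathsf{Cap},\mu)$.*

| $\Gamma(\varepsilon)$ as $\varepsilon\downarrow0$ | Regret |
|---|---|
| $\Theta(1)$ | $\Theta(T)$ |
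| $\Theta(\varepsilon)$ | $\Theta(\sqrt{T\log T})$ |
| $O(\varepsilon^2)$ | $O(\log^2T)$ |

All three rows occur. The irregular instance in the appendix of Zu et al. falls in the first, and aligned preferences fall in the third. The two-state prosecutor example with prior probability of guilt $0<p<1/2$ has $\Gamma(\varepsilon)=2p\varepsilon/(1+\varepsilon)$. So the factor $\sqrt{\log T}$ in their upper bound is necessary under Definition 1 with $\beta=T^{-1/2}$.

### 5.3. Other linear programs

Now let $g_j(\omega,x)=\sum_a x_ag_j(\omega,a)$, for $j=1,\dots,m$, be arbitrary measurable constraint functions. Let $\mathcal P$ consist of the distributions under which they are integrable. Assume that some known mechanism satisfies every constraint in every state, and let it play the role of $\mathsf{Full}$.

**Theorem 5.** *Put $d=m(m+|A|)$. Use $d$ in place of $m$ in (1) and in the definitions of $K$ and $L$, with a suitable universal $C_0$. Then $\mathsf{Cap}$ satisfies Definition 1, and for every $\mu\in\mathcal P$,*
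$$\frac{G(\mu)}{32m}\le\mathsf{Reg}^*(\mu)\le\mathsf{Reg}(\mathsf{Cap},\mu)\le Cd\big(G(\mu)+\ell\log T\big).$$

The proof is in Appendix D.4. The theorem covers private recommendations to several interacting receivers. There, $A$ is the set of action profiles, and the fallback selects a correlated equilibrium of the complete-information game in each state.

## 6. Conclusion

At each prior, the value of knowing the distribution is the cumulative cost of protecting against the priors that the data cannot yet reject. For a fixed number of actions, a sender who starts with no information comes within a constant factor and a polylogarithmic term of a sender who only has to verify a correct guess.

Three questions remain open. The best factor relative to $\mathsf{Reg}^*$ lies between roughly $|A|^{1/2}$ and $|A|^4$. We do not know whether the additive term can be reduced; for polynomially small $\beta$, it matters only when $\mathsf{Reg}^*=O(\log^2T)$. Finally, our lower bound concerns algorithms that must be persuasive under all priors. A sender with structural knowledge of the prior may do better.

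## Appendix A. Examples of Persuasion Instances

### A.1. Dependence on the number of actions

*Proof of Theorem 4.* Put $q=B/(100T)\le1/(100B^2)$. The states are $o$ and $c_i,d_i$ for $1\le i\le B^2$. The actions are $a^*$ and $b_0,\dots,b_{B^2}$. The sender earns $1$ from $a^*$ in state $o$, and $0$ otherwise.

The receiver has $u(\cdot,a^*)=0$ and $u(\cdot,b_i)=-\Delta_i$. For $i\ge1$,
$$\Delta_0(o)=-1,\quad\Delta_0(c_i)=2/q,\quad\Delta_0(d_i)=-B,\quad\Delta_i(c_i)=-1,\quad\Delta_i(d_i)=4B^2q,$$
and all other values are zero.

Split $\{1,\dots,B^2\}$ into $B$ blocks of size $B$. For each set $S$ with one element in each block, define $\mu_S$ by
$$\mu_S(o)=\tfrac12-q,\qquad \mu_S(d_i)=\tfrac1{2B^2}\ \text{ for all }i,\qquad \mu_S(c_i)=\tfrac qB\ \text{ for }i\in S.$$

*A sender who guesses $S$.* Let $\sigma_S$ recommend $a^*$ at $o$ and at $c_i,d_i$ for $i\in S$. Elsewhere it follows $\mathsf{Full}$, which does not recommend $a^*$ in those states.

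Consider the $B+2$ events $\{o\}$, $\{c_i:i\in S\}$ and $\{d_i\}$ for $i\in S$. Suppose their probabilities under $\nu$ are within 10% of those under $\mu_S$. Then constraint $(a^*,b_0)$ has slack at least $1.8-1.1$, and constraint $(a^*,b_i)$ for $i\in S$ has slack at least $1.8q-1.1q$. All other constraints hold state by state. Hence $\sigma_S\in\mathsf{Pers}(\nu)$. In particular, $\mathsf{OPT}(\mu_S)=1/2-q\ge0.49$.

Use $\mathsf{Full}$ for $n_0=\lceil C'\ell/q\rceil$ periods. Then switch to $\sigma_S$ if the frequencies of all these events are within 5% of their $\mu_S$-probabilities. Each of those probabilities is at least $q$. For a large universal $C'$, Chernoff bounds give two facts:

- Under any $\nu$ violating the 10% condition, the switch has probability at most $\beta$.
- Under $\mu_S$, it has probability at least $1-1/T$.

So $\mathsf{Reg}^*(\mu_S)\le n_0+1\le C\ell T/B$.

*An arbitrary algorithm.* Let $\nu_i=(1-1/T)\mu_S+e_{c_i}/T$. The law of the first $T-1$ states under $\nu_i$ is at least $e^{-1}$ times their law under $\mu_S$. Therefore, with $\mu_S$-probability at least $1-(1+eB^2)\beta\ge0.99$, every $\sigma_t$ is persuasive for $\mu_S$ and for all $\nu_i$.

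Fix $t$, and let $x(\omega)$ be the probability that $\sigma_t$ recommends $a^*$ at $\omega$. On the event above, constraint $(a^*,b_0)$ under $\mu_S$ gives
$$V(\mu_S,\sigma_t)+\frac1{2B}\sum_ix(d_i)\le\frac2B\sum_{i\in S}x(c_i)\le2 .$$
Constraint $(a^*,b_i)$ under $\nu_i$ gives $x(c_i)\le2qT\,x(d_i)$. Combining the two yields $\sum_ix(c_i)\le8BqT=0.08B^2$.

Now draw $S$ uniformly. Given the history, the element of $S$ is uniform in each block from which no $c_i$ has appeared. The expected number of other blocks is at most $qT=0.01B$. Hence
$$\mathbf E\Big[\mathbf 1\Big\{\sum_ix(c_i)\le0.08B^2\Big\}\sum_{i\in S}x(c_i)\Big]\le0.08B+0.01B .$$
It follows that $\mathbf E\,V(\mu_S,\sigma_t)\le0.18+0.01$. The regret averaged over $S$ is therefore at least $0.3T$. ∎

### A.2. Heavy tails

Fix $1<p<2$. Let $\Omega=\{0\}\cup[1,\infty)$, $A=\{0,1\}$ and $v(\omega,a)=a$. Let $u(\cdot,0)=0$, $u(0,1)=-p/(p-1)$, and $u(\omega,1)=\omega$ for $\omega\ge1$. Take $\mu(\{0\})=1/2$ and $\mu(\omega>x)=x^{-p}/2$ for $x\ge1$. Always recommending action 1 is persuasive with equality, so $\mathsf{OPT}(\mu)=1$.

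Let $\varepsilon=\ell r$ be small and put $M=\varepsilon^{-1/p}$. By Lemma 1(a,b), halving the mass above $M$ and renormalizing gives a prior in $\mathcal B(\mu,r)$. Under it, action 1 can be recommended at state 0 with probability at most $1-M^{1-p}/2$. Thus $\mathsf{Gap}(\mu,r)\ge\varepsilon^{1-1/p}/4$.

Conversely, recommend action 1 at every $\omega\ge1$, and with probability $1-\delta$ at state 0. Let $g$ be the function for constraint $(1,0)$, truncated above at $M$. Then $\mathbf E_\mu g\ge\delta/2-O(M^{1-p})$ and $\mathbf E_\mu g^2=O(M^{2-p})$. For $\nu\in\mathcal B(\mu,r)$, write
$$d\nu-d\mu=(\sqrt{d\nu}-\sqrt{d\mu})^2+2\sqrt{d\mu}\,(\sqrt{d\nu}-\sqrt{d\mu}).$$
Lemma 1(c) and Cauchy–Schwarz give
$$|\mathbf E_\nu g-\mathbf E_\mu g|\le\varepsilon\|g\|_\infty+2\sqrt{\varepsilon\,\mathbf E_\mu g^2}=O(\varepsilon^{1-1/p}).$$
So some $\delta=O(\varepsilon^{1-1/p})$ makes the mechanism persuasive on the ball. By Theorems 2 and 3, the optimal regret for $\beta=T^{-c}$ is $\Theta\big(T^{1/p}(\log T)^{1-1/p}\big)$.

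## Appendix B. Proofs from Section 3

Fix $1\le n<T$ and put $N=\lceil20n^2e^{4\ell}\rceil\le e^{9\ell}$. Write $v^\theta$ and $g_j^\theta$ for the functions associated with $\sigma^\theta$. Define
$$y_j^\theta=\min\{\log(1+g_j^\theta/\kappa_j),\ \ell\}\quad\text{if }\kappa_j>0,\qquad y_j^\theta=0\quad\text{if }\kappa_j=0.$$
These functions are jointly measurable in $(\theta,\omega)$, since (4) is a semialgebraic function of $\theta$, $u(\omega,\cdot)$ and $v(\omega,\cdot)$.

**Lemma 2.** *There is a universal integer $C_1$ with the following property. For any $N$ states, $\mathbb R_+^{2m}$ can be partitioned into at most $e^{C_1m\ell}$ classes such that, within a class, $v^\theta$ and each $y_j^\theta$ vary by at most $1/n$ at each of these states.*

*Proof.* A *test* is the sign ($+$, $0$ or $-$) of an affine function of $\theta$. Any $Q$ tests have at most $(2Q+1)^{2m}$ joint outcomes. We refine the parameter space in four rounds, where the tests in each round may depend on earlier outcomes.

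Fix one state $\omega$ and put $\Delta_{ab}=u(\omega,a)-u(\omega,b)$. Problem (4) maximizes $\sum_aF_a(x_a)$ subject to $\sum_ax_a=1$ and $x_a\in I_a$, where
$$F_a(x)=v(\omega,a)x-\frac{x^2}n+\sum_{b\ne a}\lambda_{ab}\Psi_n(\Delta_{ab}x,\kappa_{ab}),\qquad I_a=\{x\in[0,1]:\Delta_{ab}x\ge-\kappa_{ab}/2\ \ \forall b\ne a\}.$$

*Round 1.* The endpoints of $I_a$ and the kinks of $F_a$ lie among $0$, $1$ and the numbers $c\kappa_{ab}/\Delta_{ab}$. Here $\Delta_{ab}\ne0$, and $c$ is either $-1/2$ or a kink of $\psi_n$. Compare all these numbers pairwise. Given the outcomes, $I_a$ is either $\{0\}$ or a union of consecutive intervals whose endpoints are known affine functions of $\theta$. On each interval, $F_a'(x)=\alpha(\theta)-2x/n$ for a known affine function $\alpha$.

*Round 2.* For $\tau\in\mathbb R$, let $x_a(\tau)$ maximize $F_a(x)-\tau x$ over $I_a$. It is continuous and nonincreasing in $\tau$. It equals either an interval endpoint or $n(\alpha-\tau)/2$, according to the position of $\tau$ among the one-sided derivatives of $F_a$ at the endpoints. Call these derivatives *thresholds*. They are affine in $\theta$. Compare all thresholds, for all actions, pairwise.

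*Round 3.* Compare $\sum_ax_a(\tau)$ with $1$ at each threshold. The sum is zero at the largest threshold. It is at least one at the smallest, because $I_a=[0,1]$ for a receiver-optimal action $a$. So the outcomes locate a root of $\sum_ax_a(\tau)=1$, either at a threshold or strictly between two consecutive thresholds. In the second case the sum is affine in $(\theta,\tau)$ there, with a constant nonzero coefficient on $\tau$. At a root, $(x_a(\tau))_a$ solves (4). Hence $\sigma^\theta(\omega)$ is now a known affine function of $\theta$.

*Round 4.* Test $\kappa_j$, $\ v^\theta(\omega)-k/n$, and $g_j^\theta(\omega)-(e^{k/n}-1)\kappa_j$, for all $j$ and all integers $|k|\le n\ell$. This determines $v^\theta(\omega)$ and each $y_j^\theta(\omega)$ to within $1/n$.

Run each round for all $N$ states together. A round uses $Q\le N\cdot\mathrm{poly}(n,m,\ell)=e^{O(\ell)}$ tests, so there are at most $(2Q+1)^{8m}=e^{O(m\ell)}$ classes. ∎

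We set $C_0=C_1+6$, so that $L\ge C_1m\ell+12\ell$.

**Lemma 3.** *Let $\mathcal F$ be a family of functions $\Omega\to[-\ell,\ell]$. Suppose that, on any $N$ states, $\mathcal F$ splits into at most $Te^{C_1m\ell}$ classes within which values differ by at most $1/n$. Let $\hat f\in\mathcal F$ be chosen measurably from $\omega_1,\dots,\omega_n$. Then, except with probability at most $\beta^9$,*
$$\sum_{i\le n}\hat f(\omega_i)\le n\log\int e^{\hat f}d\mu+L .$$

*Proof.* Extend the sample to $N$ independent states, and let $P_N$ denote the average over all of them. Condition on the first $n$ states. By Chebyshev's inequality, with probability at least $1/2$,
$$P_Ne^{\hat f}\le\int e^{\hat f}d\mu+\frac nNe^\ell+e^\ell\sqrt{\frac2{N-n}}\le\int e^{\hat f}d\mu+\frac{e^{-\ell}}n\le e^{1/n}\int e^{\hat f}d\mu .$$
The failure probability in the lemma is therefore at most $2\mathbf P(E)$, where
$$E=\Big\{\sum_{i\le n}\hat f(\omega_i)>n\log P_Ne^{\hat f}+L-1\Big\}.$$

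Generate the same experiment by drawing $N$ states and then permuting them uniformly. Condition on the states drawn, and pick one representative from each class. On $E$, some representative $f$ satisfies $\sum_{i\le n}f(\omega_i)>n\log P_Ne^f+L-3$.

For fixed $f$, Maclaurin's inequality bounds the mean of $\prod_{i\le n}e^{f(\omega_i)}$ over the permutation by $(P_Ne^f)^n$. Markov's inequality and a union bound give
$$2\mathbf P(E)\le2Te^{C_1m\ell}e^{3-L}\le2e^{3-10\ell}\le\beta^9.\qquad∎$$

**Lemma 4.** *Suppose that for each $j$, either $g_j^\sigma\ge0$ everywhere, or there is $\kappa_j>0$ such that $z=g_j^\sigma/\kappa_j\ge-1/2$ and $\mathbf E_\mu\sqrt{1+z}\ge1+16L/n$. Then $\sigma$ is $n$-stable at $\mu$.*

*Proof.* The first case is immediate. In the second, $2\sqrt{1+z}\le w(1+z)+1/w$. For $w\ge1/2$ this gives
$$wz\ge2(\sqrt{1+z}-1)-\frac{(w-1)^2}w\ge2(\sqrt{1+z}-1)-2(w-1)^2.$$
Take expectations. ∎

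*Proof of Theorem 1.* For each $j$, apply Lemma 3 to the family $\{y_j^\theta/2\}$ at $\theta=\hat\theta$. Its hypothesis holds by Lemma 2. Suppose all $m$ conclusions hold, which fails with probability at most $m\beta^9$.

If $\hat\kappa_j=0$, then (4) gives $g_j^{\hat\theta}\ge0$ everywhere. Otherwise put $z=g_j^{\hat\theta}/\hat\kappa_j\ge-1/2$ and $y=y_j^{\hat\theta}$. Proposition 1, the constraints of (3), and $\psi_n\le\psi+1/n$ give $\sum_{i\le n}\psi(z(\omega_i))\ge K-1$. By (2),
$$\sum_{i\le n}y(\omega_i)/2\ge\ell(K-1)/2\ge17L .$$
Lemma 3 now yields $\mathbf E_\mu\sqrt{1+z}\ge\mathbf E_\mu e^{y/2}\ge e^{16L/n}$, and Lemma 4 gives stability.

Taking $w=1$ shows that stable mechanisms are persuasive. Finally, $Tm\beta^9\le\beta$ by (1). ∎

## Appendix C. Proofs from Section 4

*Proof of Lemma 1.* (a) With $\xi=w^\gamma$, we have
$$h(w)=\int_1^\xi(x^{\ell-1}-1)\,dx\ge\int_1^\xi(x-1)\,dx=\frac{(1-\xi)^2}2 .$$
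Also $w^\gamma\ge1+\gamma\log w$, so $h(w)\le\gamma(w-1-\log w)\le\gamma(w-1)^2$ for $w\ge1/2$.

(b) Let $Z=\mathbf E_\mu w+p$. Then $d\nu/d\mu\ge w/Z$ and $Z^\gamma\le1-\gamma+\gamma Z$. Hence
$$1-H_\gamma(\mu,\nu)\ge\frac{\mathbf E_\mu w^\gamma}{1-\gamma+\gamma Z}=1-\frac{\mathbf E_\mu h(w)+\gamma p}{1-\gamma+\gamma Z}.$$

(c) The quantity $(w^\gamma-1)/\gamma$ is nondecreasing in $\gamma$. Comparing with $\gamma=1/2$ gives $h(w)\ge\gamma(\sqrt w-1)^2$. If the singular part of $\nu$ has mass $p$, then
$$H_\gamma(\mu,\nu)=\mathbf E_\mu h(d\nu/d\mu)+\gamma p\ge\gamma\int(\sqrt{d\mu}-\sqrt{d\nu})^2 .$$
The last claim follows from Cauchy–Schwarz. ∎

*Proof of Proposition 2.* Write $g=g_j^\sigma$, and suppose $M=\sup_\omega(-g(\omega))>0$. Then $r<1$, because $\mathcal B(\mu,1)$ contains all point masses. Each prior $(1-r)\mu+re_\omega$ lies in the ball, since its divergence is at most $1-(1-r)^\gamma\le r$. Thus $g(\omega)\ge-(1-r)\mathbf E_\mu g/r$, and $M$ is finite.

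Let $s$ maximize $\phi(s)=\mathbf E_\mu\psi(sg)$ over $[0,1/(2M)]$. Put $z=sg\ge-1/2$ and $w=(1+z)^{-1/(1-\gamma)}$, which is bounded. Direct calculation gives
$$\psi'(z)=\gamma w,\qquad\psi(z)=(1-\gamma)(1-w^\gamma)=\gamma wz+h(w).$$
Since $g$ is integrable, it follows that
$$\phi'(s)=\gamma\mathbf E_\mu[wg],\qquad \phi(s)=s\phi'(s)+\mathbf E_\mu h(w).$$
Optimality gives $s\phi'(s)\ge0$, and it gives $\phi'(s)\le0$ unless $s=1/(2M)$. Therefore
$$\mathbf E_\mu h(w)\le\phi(s),\qquad\gamma\,\mathbf E_\mu[wg]\le2M\phi(s).\tag{5}$$
Lemma 1(a) gives $\psi(z)^2\le2h(w)$, so $\mathbf E_\mu\psi(z)^2\le2\phi(s)$.

Suppose $\phi(s)<r/6$. Choose $\omega$ with $g(\omega)\le-M/2$, put $p=2r/(3\gamma)$, and let $\nu$ be proportional to $w\mu+pe_\omega$. By (5),
$$\mathbf E_\mu[wg]+pg(\omega)<\frac{Mr}{3\gamma}-\frac{Mr}{3\gamma}=0,$$
so $\sigma\notin\mathsf{Pers}(\nu)$. But (5) and Lemma 1(b) give $H_\gamma(\mu,\nu)\le\frac87\big(\frac r6+\frac{2r}3\big)<r$, a contradiction.

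Hence $\phi(s)\ge r/6$. In particular $s>0$, and we take $\kappa_j=1/s$. ∎

*Proof of Proposition 3.* Suppose the claim fails. Let $\mathcal S$ be the set of mechanisms with $\mathsf{loss}(\sigma)\le\mathsf{Gap}(\mu,r)-\varepsilon$, identified up to $\mu$-null sets. It is a nonempty, convex, weak\*-compact subset of $L^\infty(\mu)^A$. Let $\mathcal B'$ be the convex set of priors in $\mathcal B(\mu,r)$ that are absolutely continuous with respect to $\mu$. For $\nu\in\mathcal B'$, the map $\sigma\mapsto\mathbf E_\nu g_j^\sigma$ is linear and weak\*-continuous.

*Step 1: absolutely continuous priors.* Take finitely many constraints $\mathbf E_\nu g_j^\sigma\ge0$ with $\nu\in\mathcal B'$. Suppose no member of $\mathcal S$ satisfies them all. Strict separation from the nonnegative orthant gives weights $c_{j,\nu}\ge0$ such that
$$\sum_{j,\nu}c_{j,\nu}\,\mathbf E_\nu g_j^\sigma<0\quad\text{for all }\sigma\in\mathcal S.$$
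Let $\nu_j\in\mathcal B'$ be proportional to $\sum_\nu c_{j,\nu}\nu$, or equal to $\mu$ if these weights vanish. Then $\mathcal S$ is disjoint from $\bigcap_j\mathsf{Pers}(\nu_j)$, so the claim holds, contrary to our supposition.

Every finite system is therefore satisfiable in $\mathcal S$. By compactness, some $\sigma\in\mathcal S$ is persuasive throughout $\mathcal B'$.

*Step 2: singular parts.* Let $\underline g_j$ be the $\mu$-essential infimum of $g_j^\sigma$. Replace $\sigma$ by $\mathsf{Full}$ on the null set where $g_j^\sigma<\underline g_j$ for some $j$. Now $g_j^\sigma\ge\min\{\underline g_j,0\}$ everywhere. If $\underline g_j\ge0$, constraint $j$ holds under every prior.

Otherwise, take $\nu\in\mathcal B(\mu,r)$ with singular part $\nu_s$ of mass $p>0$. Put $y=p^{-1}\int g_j^\sigma\,d\nu_s\ge\underline g_j$. For each $\delta>0$, the set $E=\{g_j^\sigma<y+\delta\}$ has positive $\mu$-measure. The prior $\nu'=\nu-\nu_s+p\,\mu(\cdot\mid E)$ lies in $\mathcal B'$, because its density is at least $d\nu/d\mu$. Thus
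$$0\le\mathbf E_{\nu'}g_j^\sigma\le\mathbf E_\nu g_j^\sigma+\delta .$$
Letting $\delta\downarrow0$ shows that $\sigma$ is persuasive throughout $\mathcal B(\mu,r)$. This contradicts $\mathsf{loss}(\sigma)<\mathsf{Gap}(\mu,r)$. ∎

*Proof of Proposition 4.* Put $w=1+\eta(v^\sigma-v^{\sigma'})$. Both $w$ and $2-w$ are admissible in Definition 2. Hence the mechanism
$$\sigma''(\omega)=\tfrac12w(\omega)\,\sigma(\omega)+\tfrac12\big(2-w(\omega)\big)\,\sigma'(\omega)$$
belongs to $\mathsf{Pers}(\mu)$. Its value is $\frac12\big(V(\mu,\sigma)+V(\mu,\sigma')+\eta s^2\big)$, which cannot exceed $\mathsf{OPT}(\mu)$. ∎

## Appendix D. Proofs from Section 5

### D.1. Proof of Theorem 2

Fix $1\le n<T$ and write $\hat\sigma=\sigma_{n+1}$.

*Comparators.* Let $r_k=\min\{1,12K2^k/n\}$ for $k=0,1,\dots$, stopping at the first $k$ with $r_k=1$. There are at most $T$ such radii. For each, fix a mechanism $\pi_k$ that is persuasive throughout $\mathcal B(\mu,r_k)$ and has $\mathsf{loss}(\pi_k)\le\mathsf{Gap}(\mu,r_k)+1/n$. Give it the caps from Proposition 2, with $\kappa_j=0$ when $g_j^{\pi_k}\ge0$ everywhere.

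Consider a constraint with $\kappa_j>0$, and put $z=g_j^{\pi_k}/\kappa_j$ and $\phi=\mathbf E_\mu\psi(z)\ge2K2^k/n$. By (2),
$$\mathbf E_\mu\sqrt{1+z}\ge1+\tfrac12\mathbf E_\mu\log(1+z)\ge1+\ell\phi/2\ge1+36L/n .$$
So every $\pi_k$ is $n$-stable, by Lemma 4.

Since $|\psi|\le1$ and $\mathbf E_\mu\psi(z)^2\le2\phi$, Bernstein's inequality gives
$$\mathbf P\Big(\sum_{i\le n}\psi(z(\omega_i))<n\phi/2\Big)\le e^{-n\phi/20}\le e^{-K2^k/10}.$$
We have $n\phi/2\ge K$ and $\psi_n\ge\psi$. Thus the values $\pi_k(\omega_i)$, with their caps, are feasible for (3) except with probability at most $me^{-K2^k/10}\le4^{-k-1}$. The last comparator has all caps equal to zero and is always feasible. If $\hat k$ is the first feasible index, then $\mathbf P(\hat k=k)\le4^{-k}$.

*Comparison under $\mu$.* For each $k$, put $f_k=v^{\hat\sigma}-v^{\pi_k}$. Define $s_k$ and $\eta_k$ from the pair $(\hat\sigma,\pi_k)$ by the formulas in Proposition 4. Apply Lemma 3 to $\eta_kf_k/4$, as a member of the family
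$$\{c\,(v^\theta-v^{\pi_k}):0\le c\le1/8,\ \theta\in\mathbb R^{2m}_+\}.$$
Its hypothesis follows from Lemma 2 after splitting the range of $c$ into at most $n$ intervals of length at most $1/(2n)$.

All these applications succeed, and $\hat\sigma$ is $n$-stable, except with probability at most $(T+m)\beta^9\le1/n$. Work on this event, take $k=\hat k$, and drop the subscript.

The comparator is feasible for (3), and the total quadratic penalty lies in $[0,1]$. So Proposition 1 gives $\sum_{i\le n}f(\omega_i)\ge-1$. Using Lemma 3 and $e^y\le1+y+y^2$ for $|y|\le1$, we get
$$-\frac\eta4\le n\Big(\frac\eta4\,\mathbf E_\mu f+\frac{\eta^2s^2}{16}\Big)+L .$$
Since $-\mathbf E_\mu f=\mathsf{loss}(\hat\sigma)-\mathsf{loss}(\pi)$, this rearranges to
$$\mathsf{loss}(\hat\sigma)-\mathsf{loss}(\pi)\le\frac1n+\frac{\eta s^2}4+\frac{4L}{\eta n}.$$
The last term equals $8L/n$ if $\eta=1/2$, and equals $\eta s^2/4$ otherwise. Proposition 4 therefore yields
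$$\mathsf{loss}(\hat\sigma)-\mathsf{loss}(\pi)\le\frac{1+8L}n+\frac{\mathsf{loss}(\hat\sigma)+\mathsf{loss}(\pi)}2 .$$
Hence $\mathsf{loss}(\hat\sigma)\le3\,\mathsf{Gap}(\mu,r_{\hat k})+(5+16L)/n$. The loss is at most one on the exceptional event, so
$$\mathbf E\,\mathsf{loss}(\sigma_{n+1})^+\le3\sum_{k\ge0}4^{-k}\,\mathsf{Gap}\big(\mu,12K2^k/n\big)+\frac{17L}n .\tag{6}$$

*Summation.* Let $c$ be a positive integer. In the sum $\sum_{n<T}\mathsf{Gap}(\mu,c/n)$, the terms with $n<c$ total at most $c\,\mathsf{Gap}(\mu,1)\le c\,G(\mu)$. For $t\ge1$, the terms with $ct\le n<c(t+1)$ total at most $c\,\mathsf{Gap}(\mu,1/t)$. The sum is thus at most $2c\,G(\mu)$.

Summing (6) over $n$ and adding one for the first period gives
$$\mathsf{Reg}(\mathsf{Cap},\mu)\le3\sum_{k\ge0}4^{-k}\cdot24K2^k\,G(\mu)+17L(1+\log T)+1 .\qquad∎$$

### D.2. Proof of Theorem 3

Fix a $\beta$-robustly persuasive algorithm. Put $r_0=1$ and $r_n=1/(16mn)$ for $n\ge1$. Fix $0\le n<T$ and $\nu\in\mathcal B(\mu,r_n)$, and let $E=\{\sigma_{n+1}\notin\mathsf{Pers}(\nu)\}$. We claim that $\mathbf P_\mu(E)\le1/(2m)$.

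For $n=0$ no state has been observed, so $\mathbf P_\mu(E)=\mathbf P_\nu(E)\le\beta$.

For $n\ge1$, let $W=\prod_{i\le n}(d\nu/d\mu)(\omega_i)$. Then $\mathbf E_\mu W\le1$ and $\mathbf E_\mu W^\gamma\ge(1-r_n)^n\ge1-nr_n$. Thus $\mathbf E_\mu h(W)\le nr_n$. When $W\le\sqrt\beta$, we have $h(W)\ge1-\gamma-e^{-1/2}\ge1/4$. Since $h\ge0$, Markov's inequality gives $\mathbf P_\mu(W\le\sqrt\beta)\le4nr_n$. Also $\mathbf E_\mu[W\mathbf 1_E]\le\mathbf P_\nu(E)\le\beta$. Therefore
$$\mathbf P_\mu(E)\le4nr_n+\sqrt\beta\le\frac1{4m}+\frac1{30m}\le\frac1{2m}.$$

Apply the claim to the $m$ priors given by Proposition 3 at radius $r_n$. With probability at least $1/2$, the mechanism $\sigma_{n+1}$ is persuasive for all of them, and then its loss is at least $\mathsf{Gap}(\mu,r_n)-\varepsilon$. Letting $\varepsilon\downarrow0$ shows that the regret is at least $\frac12\sum_{n=0}^{T-1}\mathsf{Gap}(\mu,r_n)$.

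Finally, $1/t\le r_n$ whenever $16mn<t\le16m(n+1)$. Hence $G(\mu)\le16m\sum_{n=0}^{T-1}\mathsf{Gap}(\mu,r_n)$. ∎

### D.3. Proofs of the corollaries

*Proof of Corollary 1.* By Proposition 2 and the bound $\psi(z)\le\gamma z$, any mechanism that is persuasive on a ball of positive radius is verifiable. So $G(\mu)\ge T(\mathsf{OPT}(\mu)-\mathsf{OPT}^\circ(\mu))$, and Theorem 3 gives the first claim.

For the second, let $J$ be the set of constraints that hold strictly under $\mu$ for some verifiable mechanism. Every verifiable mechanism satisfies the constraints outside $J$ in every state. If $J$ is empty, then $\mathsf{Gap}\equiv0$. Otherwise, averaging gives a verifiable $\sigma^\circ$ and $s>0$ with $\mathbf E_\mu g_j^{\sigma^\circ}\ge s$ for all $j\in J$.

Let $U$ bound all $|g_j|$, and put $\delta=2U\sqrt{\ell r}/s$. If $\delta\le1$ and $\sigma$ is verifiable, Lemma 1(c) shows that $(1-\delta)\sigma+\delta\sigma^\circ$ is persuasive throughout $\mathcal B(\mu,r)$. When $\mathsf{OPT}^\circ=\mathsf{OPT}$, this gives $\mathsf{Gap}(\mu,r)\le\delta$, which also holds trivially for $\delta>1$. Thus $G(\mu)=O(\sqrt{\ell T})$, and Theorem 2 applies. ∎

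*Proof of Corollary 2.* Let $p$ be the smallest positive state probability under $\mu$. For small $\ell r$, we claim that
$$\Gamma\big(\sqrt{\ell r/2}\big)\le\mathsf{Gap}(\mu,r)\le\Gamma\big(2\sqrt{\ell r}/p\big).$$

For the left inequality, let $\sigma$ be persuasive on the ball. Take $w=1-\varepsilon\,\mathrm{sign}(g_j^\sigma)$ with $\varepsilon=\sqrt{\ell r/2}$. By Lemma 1(a,b), the prior proportional to $w\mu$ lies in the ball. Hence $\mathbf E_\mu g_j^\sigma\ge\varepsilon\,\mathbf E_\mu|g_j^\sigma|$.

For the right inequality, put $\varepsilon=2\sqrt{\ell r}/p$. By Lemma 1(c), every $\nu$ in the ball satisfies $|\nu(\omega)-\mu(\omega)|\le\varepsilon\mu(\omega)$ on the support of $\mu$. So an optimal solution for $\Gamma(\varepsilon)$, set equal to $\mathsf{Full}$ off the support, is persuasive on the ball.

The program defining $\Gamma$ has coefficients affine in $\varepsilon$. It has finitely many bases, and the optimality of each is decided by signs of polynomials in $\varepsilon$. Hence $\Gamma$ is a bounded rational function on some interval $(0,\varepsilon_0)$. Either it vanishes there, or $\Gamma(\varepsilon)=\Theta(\varepsilon^k)$ for an integer $k\ge0$.

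Consequently, for all but the first $O(\ell)$ values of $t$, the term $\mathsf{Gap}(\mu,1/t)$ is zero or $\Theta((\ell/t)^{k/2})$, respectively. Summing over $t$ and applying Theorems 2 and 3 gives the table. ∎

### D.4. Proof of Theorem 5

Apart from Lemma 2, the proofs of Theorems 1–3 use only the linearity of $g_j$ in $x$ and the existence of the fallback. It suffices to prove Lemma 2 with $e^{O(d\ell)}$ classes.

Fix a state. The solution of (4) lies in a polyhedron on which each $\Psi_n$ term equals one linear piece, and there are at most $(2n+1)^m$ choices of pieces. It maximizes the resulting strictly concave quadratic on the affine subspace defined by the active constraints of that polyhedron.

This subspace is given by at most $|A|$ independent equations from a list of $O(nm+|A|)$. Each equation has constant coefficients in $x$ and a right-hand side affine in $\kappa$. Thus $\sigma^\theta(\omega)$ is one of $e^{O((m+|A|)\ell)}$ candidates, each affine in $\theta$.

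A first round of affine tests determines which candidates are feasible and which pieces are active at each. A second round compares their objective values, which are quadratic in $\theta$, and so identifies $\sigma^\theta(\omega)$. Round 4 of Lemma 2 then applies unchanged.

Each round uses $Q=e^{O((m+|A|)\ell)}$ tests over the $N$ states. Any $Q$ polynomials of degree at most two in $2m$ variables have at most $(CQ)^{2m}$ sign vectors (Warren 1968, Pollack and Roy 1993). The number of classes is therefore $e^{O(d\ell)}$. ∎
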